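\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\uV}{\underline V}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp error estimates and fluctuations for heterogeneous microscopic traffic flow models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the follow-the-leader model with independent random drivers, whose macroscopic limit was established by Cardaliaguet and Forcadel. We remove their assumption on the slowest drivers and bound the error, without any concavity, by a functional of the law of the drivers. For every law whose effective velocity is affine on an interval, this functional also bounds the error from below. Under the original assumptions the error is $o(\ep^{1/3})$; this cannot be improved, and every exponent in $(1/3,1/2]$ occurs. The order $\sqrt\ep$ holds under an $H^1$ condition on the correctors, which is necessary in the affine case. Under the same condition we prove a central limit theorem.
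\end{abstract}

\section{Introduction}

Traffic can be described car by car or as a fluid. In microscopic models such as Newell's \cite{Newell}, each driver adjusts his speed to the distance to the next car, and it is easy to give different characteristics to different drivers. In the macroscopic model of Lighthill, Whitham and Richards (LWR) \cite{LW,Ri}, all the drivers are summarized by one velocity function. The purpose of this paper is to measure the error made in passing from the first description to the second when the drivers are random.

For identical drivers the limit is proved in \cite{DFR,HR}. The microscopic model is then a monotone scheme for a Hamilton--Jacobi equation, and the order $1/2$ for such schemes goes back to \cite{CL84}. Periodically arranged drivers are treated in \cite{FS}. For random drivers, a formal derivation was given in \cite{CLB}. Cardaliaguet and Forcadel \cite{CF} then proved almost sure convergence, without a rate and under an assumption on the slowest drivers. They later treated a bifurcation, for finitely many types with concave velocities \cite{CF2}. In the stochastic homogenization of Hamilton--Jacobi equations, the error estimates of \cite{ACS} and the central limit theorem of \cite{Re} rest on convexity properties of the Hamiltonian, which we do not assume. We know of no published error estimate for the model of \cite{CF}.

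\subsection{Description of the model and assumptions}

Car $i\in\Z$ has a type $Z_i$ in a compact metric space $\cZ$. The $Z_i$ are i.i.d., their law has full support, and we write $Z=Z_0$. The positions of the cars solve
\begin{equation}\label{model}
\dot U_i(t)=V_{Z_i}\big(U_{i+1}(t)-U_i(t)\big),\qquad t\ge0,\ i\in\Z .
\end{equation}
Our standing assumptions are the first four of \cite{CF}.
\begin{itemize}
\item[$(H_1)$] $V$ is uniformly continuous on $\cZ\times\R_+$, and each $V_z$ is $L$-Lipschitz.
\item[$(H_2)$] $V_z=0$ on $[0,d_z]$, for some $d_z>0$.
\item[$(H_3)$] $V_z$ is strictly increasing on $[d_z,+\infty)$.
\item[$(H_4)$] $V_z$ has a limit $V^z_{\max}\le V_{\max}$ at $+\infty$.
\end{itemize}
We extend $V_z$ by $0$ on $\R_-$. By $(H_1)$, $V^z_{\max}$ is continuous in $z$. Hence $\uV:=\min_zV^z_{\max}$ is positive, and so is
\[
\pi(\delta):=\P[V^Z_{\max}\le\uV+\delta],\qquad\delta>0 .
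\]
Let $G_z:[0,V^z_{\max})\to[d_z,+\infty)$ be the inverse of $V_z$. For $\theta<\uV$, Dini's theorem shows that $G_z(\theta)$ is bounded in $z$. Set
\[
\bar G(\theta)=\E[G_Z(\theta)],\qquad \bar d=\bar G(0),\qquad p_c=\lim_{\theta\uparrow\uV}\bar G(\theta).
\]
The last assumption of \cite{CF}, \emph{which we do not make}, is
\begin{itemize}
\item[$(H_5)$] $p_c=+\infty$.
\end{itemize}

The effective velocity $\bar F$ equals $0$ on $(-\infty,\bar d]$, $\bar G^{-1}$ on $[\bar d,p_c)$, and $\uV$ on $[p_c,+\infty)$. It is nondecreasing and $L$-Lipschitz. The macroscopic model is
\begin{equation}\label{macro}
\partial_tu=\bar F(\partial_xu)\ \text{ in }\R\times(0,+\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
As in \cite{CF}, the \emph{correctors} are the equilibrium gaps $g_z(p)=G_z(\bar F(p))$, for $\bar d\le p<p_c$. We set $g_z(p)=p\,d_z/\bar d$ on $[0,\bar d]$ and $g_z(p)=p$ on $\R_-$. On $(-\infty,p_c)$ these functions are continuous, strictly increasing and locally bounded uniformly in $z$, and they satisfy
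\begin{equation}\label{corr}
V_z(g_z(p))=\bar F(p),\qquad \E[g_Z(p)]=p .
\end{equation}
They may be very irregular in $p$. The error will be governed by the cost of regularizing them.

\begin{Definition}
Let $I=[a,b]$ with $a<b$. An \emph{approximate corrector} on $I$ is a measurable family $h=(h_z)$ of strictly increasing functions in $H^1(I)$, defined for almost every $z$, such that
\[
\E[h_Z(p)]=p\ \text{ for all }p\in I,\qquad \|h\|^2:=\E\|h_Z\|^2_{H^1(I)}<\infty .
\]
Its defects are $\delta^\pm(h)=\operatorname{ess\,sup}_z\sup_{p\in I}\big(V_z(h_z(p))-\bar F(p)\big)_\pm$. We set
\[
\Theta_I^\pm(\ep)=\inf_h\big\{\delta^\pm(h)+\sqrt\ep\,\|h\|\big\},\qquad \Theta_I=\Theta_I^++\Theta_I^- .
\]
\end{Definition}

Since $\E[h_Z']=1$, we always have $\Theta_I^\pm(\ep)\ge\sqrt{\ep|I|}$.

\subsection{Main results}

Fix $R,T>0$ and put $R'=R+2LT+1$. For $0<\ep\le1$, a solution $U$ of \eqref{model} and the viscosity solution $u$ of \eqref{macro}, define
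\[
\cE^\ep=\sup_{|\ep i|\le R,\ 0\le \ep s\le T}|\ep U_i(s)-u(\ep i,\ep s)|,\qquad
\cE_0^\ep=\max_{|\ep i|\le R'}|\ep U_i(0)-u_0(\ep i)| .
\]
We call the initial condition \emph{exact} if $\ep U_i(0)=u_0(\ep i)$ for all $i$.

\begin{Theorem}[Error estimate]\label{th:upper}
For each $I=[a,b]$ there are random variables $\mathcal M^\ep$ and a constant $C=C(I,R,T,L,V_{\max})$ with the following properties. Almost surely, for every Lipschitz $u_0$ with $u_0'\in I$ and every initial condition $U(0)$,
\[
\cE^\ep\le\cE_0^\ep+\mathcal M^\ep .
\]
Moreover $\E[\mathcal M^\ep]\le C\,\Theta_I(\ep)$, and $\mathcal M^\ep\to0$ almost surely as $\ep\to0$.
\end{Theorem}

In particular, the convergence theorem of \cite{CF} holds without $(H_5)$. The next result evaluates the rate. Its hypothesis $b<p_c$ is automatic under $(H_5)$.

\begin{Theorem}[Size of the rate]\label{th:rate}
One always has $\Theta_I(\ep)\to0$. If $b<p_c$, then:
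\begin{itemize}
\item[(i)] $\Theta_I(\ep)=o(\ep^{1/3})$.
\item[(ii)] $\Theta_I(\ep)=O(\sqrt\ep)$ if
\begin{equation}\label{H1cond}
\E\|g_Z\|^2_{H^1(I)}<\infty ,
\end{equation}
and $\Theta_I(\ep)/\sqrt\ep\to\infty$ otherwise.
\item[(iii)] Condition \eqref{H1cond} holds if $\cZ$ is finite, whatever the shape of the $V_z$. It also holds if every $V_z$ is concave on $[d_z,+\infty)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Optimality]\label{th:lower}
(i) Suppose that $\bar F$ is affine, with slope $\gamma$, on $I=[a,b]\subset(\bar d,p_c)$. Let $J\subset(a,b)$ be a compact interval of positive length, $R=1$ and $T=1/\gamma$. Let $u_0$ be one of
\[
u_0^+(x)=\max(ax,bx),\qquad u_0^-(x)=\min(ax,bx),
\]
and start both halves of the road at equilibrium: $U_0(0)=0$ and $U_{i+1}(0)-U_i(0)=g_{Z_i}(u_0'(i+\frac12))$. Then there are $c,C>0$ such that, for $u_0=u_0^\pm$ and $\ep$ small,
\[
c\,\Theta_J^\pm(\ep)\le\E[\cE^\ep]\le C\,\Theta_I(\ep).
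\]
(ii) Take $u_0(x)=\max(2x,7x)$, the exact initial condition, and $R=T=1$. For each $\beta\in(1/3,1/2)$ there is a model satisfying $(H_1)$--$(H_5)$ with $c\ep^\beta\le\E[\cE^\ep]\le C\ep^\beta$ for small $\ep$. For each positive function $\eta(\ep)\to0$ there is such a model with $\E[\cE^\ep]\ge\eta(\ep)\ep^{1/3}$ for small $\ep$.
\end{Theorem}

Thus, on an open subinterval of $(\bar d,p_c)$ where $\bar F$ is affine, the order $\sqrt\ep$ holds for all data with slopes in compact subintervals if and only if \eqref{H1cond} holds on all these subintervals. Under \eqref{H1cond} we can also identify the leading term of the error.

\begin{Theorem}[Central limit theorem]\label{th:clt}
Assume $b<p_c$ and \eqref{H1cond}. Let $u_0\in C^1(\R)$, with $u_0'$ taking values in a compact subset of $(a,b)$, and take the exact initial condition. Let $t>0$, and suppose that $p_0=\partial_xu(x,t)$ and $y_0=x+t\bar F'(p_0)$ exist. Assume one of the following:
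\begin{itemize}
\item[(a)] $u_0$ is affine;
\item[(b)] $\bar F$ is concave and $C^1$ on $I$;
\item[(c)] $\bar F$ is $C^2$ on $I$, and $u$ is $C^2$ in a neighbourhood, in $\R\times[0,t]$, of the segment joining $(y_0,0)$ to $(x,t)$.
\end{itemize}
Then, in probability as $\ep\to0$,
\[
\frac{\ep U_{\lfloor x/\ep\rfloor}(t/\ep)-u(x,t)}{\sqrt\ep}+\sqrt\ep\sum_{j=\lfloor x/\ep\rfloor}^{\lfloor y_0/\ep\rfloor-1}\big(g_{Z_j}(p_0)-p_0\big)\longrightarrow0 .
\]
In particular the first term converges in law to $\mathcal N\big(0,\ t\bar F'(p_0)\operatorname{Var}g_Z(p_0)\big)$.
\end{Theorem}

The function $\bar F$ is Lipschitz and strictly increasing on $(\bar d,p_c)$. So case (a) shows that the order $\sqrt\ep$ is exact for every model satisfying \eqref{H1cond}, unless the drivers all have the same correctors on $I\cap(\bar d,p_c)$.

When $(H_5)$ fails, platoons form behind slow cars, and the bound of Theorem \ref{th:upper} can be refined. Let $\tilde\Theta_I$ be defined like $\Theta_I$, with $\min(V_z,\uV)$ in place of $V_z$.

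\begin{Theorem}[Platoons]\label{th:platoon}
If $u_0$ is nondecreasing, $u_0'\in I$ and the initial condition is exact, then for $\ep\le1/2$
\[
\E[\cE^\ep]\le C\,\tilde\Theta_I(\ep)+C\inf_{\delta>0}\Big\{\delta+\frac{\ep|\log\ep|}{\pi(\delta)}\Big\}.
\]
Consider Newell's law $V_z(p)=z(1-e^{-(p-1)_+})$ with $\cZ=[1,2]$ and $\P[Z\le1+\delta]=\delta^\nu$, where $\nu>1$. Then $(H_5)$ fails and the right-hand side is $O\big((\ep|\log\ep|)^{1/(1+\nu)}\big)$. This order is attained for $u_0(x)=px$, $p>p_c+1$ and $R=T=1$.
\end{Theorem}

Two questions are not settled here. If \eqref{H1cond} fails and $\bar F$ is not affine, we only prove that $\Theta_I$ is an upper bound. We also do not describe the fluctuations at shocks.

The proofs rest on one observation. An inf-convolution of $u$ with a convex travelling front is a supersolution of \eqref{model}, provided that the front solves an auxiliary follow-the-leader model whose effective velocity is \emph{linear}. We then estimate the width of this front from both sides by an energy identity.

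Some ideas are borrowed. Convex test functions that solve an auxiliary equation, and are followed through their Legendre transform, come from the Lions--Souganidis theory of pathwise Hamilton--Jacobi equations (see \cite{So}). Trading a defect against regularity, as in $\Theta_I$, is in the spirit of the interpolation results of \cite{LSS}. Inequality \eqref{hardy} is a truncated one-dimensional form of an inequality of Peyre \cite{Pe}. Flat effective velocities and corrections due to slow particles are known for disordered exclusion processes \cite{SK,GKS}, and a flat part of $\bar F$ also appears in \cite{CF2}.

\subsection{Link with the LWR model}

Let $\rho^\ep(t)=\ep\sum_i\delta_{\ep U_i(t/\ep)}$ and $\rho(t)=u(\cdot,t)\sharp dx$. Suppose that $u_0'\in I\subset(0,+\infty)$. It is shown in \cite[Section 1.3]{CF}, by an argument involving only \eqref{macro}, that $\rho$ is the entropy solution of $\partial_t\rho+\partial_x(\rho\bar F(1/\rho))=0$.

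\begin{Corollary}
For the exact initial condition and every $r,T>0$, there is a constant $C$ such that
\[
\E\Big[\sup_{t\le T}\sup_\varphi\Big|\int\varphi\,d(\rho^\ep(t)-\rho(t))\Big|\Big]\le C\,\Theta_I(\ep),
\]
where $\varphi$ ranges over the $1$-Lipschitz functions supported in $[-r,r]$.
\end{Corollary}

\begin{proof}
The integral equals $\int\big[\varphi(\ep U_{\lfloor x/\ep\rfloor}(t/\ep))-\varphi(u(x,t))\big]dx$. The speeds are bounded and $u_0'\ge a>0$, so only $|x|\le R-1$ contributes, for some deterministic $R$. The integral is therefore at most $2R(\cE^\ep+b\ep)$ in absolute value, and Theorem \ref{th:upper} applies.
\end{proof}

\section{Some properties of the microscopic and macroscopic models}

\subsection{The microscopic model}

System \eqref{model} is well posed, being a Lipschitz differential equation for $U-U(0)$ in $\ell^\infty(\Z)$. A family of Lipschitz functions is a subsolution (resp.\ supersolution) if it satisfies \eqref{model} almost everywhere with $\le$ (resp.\ $\ge$). We use the following variant of the localization lemma of \cite{CF}.

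\begin{Lemma}\label{lem:comp}
Let $U$ be a subsolution and $\bar U$ a supersolution for the indices $j\le i<m$, on a time interval starting at $0$. Assume that $U_i(0)\le\bar U_i(0)$ for these indices, and that $U_m(t)-\bar U_m(t)\le Bt$ with $B\ge0$. Then
\[
U_i(t)\le\bar U_i(t)+\frac BL\,2^{i-m}e^{Lt},\qquad j\le i\le m .
\]
The last term is at most $B/L$ when $m-i\ge2Lt$.
\end{Lemma}

\begin{proof}
Let $W_i=U_i-\bar U_i$ and let $k_i$ be the last term. Then $\dot W_i\le L(W_{i+1}-W_i)_+$, $\dot k_i=L(k_{i+1}-k_i)\ge0$ and $W_m\le k_m$. If $W_{i+1}\le k_{i+1}$, then $\dot W_i\le\dot k_i$ almost everywhere on $\{W_i>k_i\}$, so $W_i\le k_i$. We conclude by downward induction.
\end{proof}

Letting $m\to\infty$ gives the comparison principle on $\Z$ for families with bounded speeds.

\subsection{The macroscopic model}

We use the standard theory of viscosity solutions \cite{CL83}. For Lipschitz $u_0$, equation \eqref{macro} has a unique Lipschitz solution $u(\cdot,t)=S_tu_0$, and the comparison principle holds, both globally and in bounded domains. If $u_0'\in I$, then $\partial_xu\in I$ and $0\le\partial_tu\le V_{\max}$. Changing $\bar F$ by at most $\eta$ on $I$ changes $u$ by at most $\eta t$. The bound on $\partial_xu$ gives
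\begin{equation}\label{cone}
\inf_{y\in\R}\max_{p\in I}\{u(y,t)+p(x-y)\}=u(x,t).
\end{equation}

Both models are invariant under the \emph{reflection}
\[
(U,\ u,\ V_z,\ \bar F,\ h_z,\ I)\longmapsto\big(-U,\ -u,\ -V_z(-\,\cdot),\ -\bar F(-\,\cdot),\ -h_z(-\,\cdot),\ -I\big),
\]
which exchanges $\delta^+$ and $\delta^-$. Our one-sided estimates use only that the velocities are nondecreasing and $L$-Lipschitz, with values in an interval of length $V_{\max}$, and, where $g$ appears, the properties listed with \eqref{corr}. The reflection preserves these properties, so it suffices to prove each estimate on one side.

\section{Construction of approximate correctors}

In the infimum defining $\Theta^\pm_I$, we may also use uniformly bounded families $h$ that are only nondecreasing. Indeed, one can replace $h$ by $(1-\eta)h+\eta\,\mathrm{id}$ and let $\eta\to0$.

\begin{proof}[Proof of Theorem \ref{th:rate}]
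(i) For small $\delta$, let $h_z(p)=\frac1{2\delta}\int_{p-\delta}^{p+\delta}g_z$. This family has mean $p$ and lies between $g_z(p-\delta)$ and $g_z(p+\delta)$, so $\delta^\pm(h)\le L\delta$. Let $\mu_z$ be the modulus of continuity of $g_z$ on a fixed compact neighbourhood of $I$ in $(-\infty,p_c)$. Then $0\le h_z'\le\mu_z(2\delta)/(2\delta)$ and $\int_Ih_z'\le C$. By dominated convergence, $\|h\|^2=o(1/\delta)$. The choice $\delta=\eta\ep^{1/3}$ gives $\limsup\ep^{-1/3}\Theta_I(\ep)\le2L\eta$, for every $\eta>0$.

We now show that $\Theta_I(\ep)\to0$ when $p_c\le b$. Fix $\delta>0$ and $q<p_c$ with $\bar F(q)\ge\uV-\delta$. We give the excess spacing to the slow cars:
\[
\hat g_z(p)=g_z(\min(p,q))+\frac{(p-q)_+}{\pi(\delta)}\,\mathbf 1_{\{V^z_{\max}\le\uV+\delta\}} .
\]
This family is nondecreasing and locally bounded, it has mean $p$, and $|V_z(\hat g_z)-\bar F|\le2\delta$. Averaging it as above gives $\limsup_{\ep\to0}\Theta_I(\ep)\le(4+2L)\delta$.

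(ii) Under \eqref{H1cond}, take $h=g$. Conversely, suppose that $\Theta_I(\ep)/\sqrt\ep$ is bounded along a sequence $\ep\to0$. Then there are approximate correctors $h^k$ with $\|h^k\|$ bounded and $\delta^+(h^k)\to0$. Let $h$ be a weak limit point in $L^2(\cZ;H^1(I))$. For $p\in I$ with $p\ge\bar d$, we have
\[
h^k_z(p)\le G_z\big(\bar F(p)+\delta^+(h^k)\big)\longrightarrow g_z(p).
\]
So $h_Z(p)\le g_Z(p)$ almost surely. Both sides have mean $p$, hence they are equal. On $(-\infty,\bar d]$ the $g_z$ are uniformly Lipschitz, so \eqref{H1cond} holds.

(iii) If $\cZ$ is finite, then $\sum_z\P[Z=z]\,g_z(p)=p$ and all the terms are increasing. Thus each $g_z$ is Lipschitz. If the $V_z$ are concave, then the $G_z$ are convex, increasing and uniformly bounded on $[0,\theta]$ for each $\theta<\uV$. They are therefore uniformly Lipschitz on $[0,\bar F(b)]$, and the $g_z$ are uniformly Lipschitz on $I$.
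\end{proof}

\section{Construction of the fronts}

Let $h_1,h_2,\dots$ be continuous, strictly increasing functions on $I=[a,b]$. Given $\kappa\ge0$, set
\[
\phi_0(p)=\frac\kappa2(p-a)^2,\qquad X_0(\tau)=\max_{p\in I}\{p\tau-\phi_0(p)\} .
\]
We regard $X_0$ as the trajectory of a leader who accelerates from speed $a$ to speed $b$. The $n$-th follower keeps the gap $h_n(p)$ when driving at speed $p$. Only Section \ref{sec:clt} uses $\kappa>0$.

\begin{Lemma}
There are convex $C^1$ functions $X_n$, $n\ge1$, such that
\begin{equation}\label{front}
X_n+h_n(X_n')=X_{n-1}\quad\text{on }\R .
\end{equation}
The right derivatives $P_n=X_n'$ satisfy $P_n\le P_{n-1}$, $P_n=a$ on $(-\infty,0)$ and $P_n(+\infty)=b$.
\end{Lemma}

\begin{proof}
Extend $h_n$ to an increasing homeomorphism of $\R$. On $\R_-$, put $X_n=X_{n-1}-h_n(a)$. On $\R_+$, solve $X_n'=h_n^{-1}(X_{n-1}-X_n)$. The right-hand side is continuous and decreasing in $X_n$, so there is a unique global solution. The gap $e=X_{n-1}-X_n=h_n(P_n)$ satisfies
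\begin{equation}\label{gap}
e'=P_{n-1}-P_n=P_{n-1}-h_n^{-1}(e)\quad\text{a.e.}
\end{equation}
Fix $s\ge0$. On $[0,s]$ we have $P_{n-1}\le P_{n-1}(s)$, so $e$ cannot exceed $h_n(P_{n-1}(s))$ there. Hence $P_n\le P_{n-1}$. By \eqref{gap}, $e$ and $P_n$ are nondecreasing. Since $e\le h_n(b)$, \eqref{gap} also forces $P_n(+\infty)=b$.
\end{proof}

Define
\[
\tau_n(p)=\inf\{\tau:P_n(\tau)\ge p\}\quad(a<p<b),\qquad
\phi_n(p)=\sup_\tau\{p\tau-X_n(\tau)\}\quad(p\in I).
\]
Then $\phi_n$ is convex, $\phi_n'=\tau_n\ge\tau_{n-1}$ almost everywhere, and $X_n(\tau)=\max_{p\in I}\{p\tau-\phi_n(p)\}$. Evaluating \eqref{front} at $\tau_n(p)$ gives $\phi_n(p)\le\phi_{n-1}(p)+h_n(p)$. Letting $\tau\to\mp\infty$ in \eqref{front} gives equality at $p=a$ and $p=b$. Thus
\begin{equation}\label{Bdef}
B_n:=\phi_0+\sum_{k=1}^nh_k-\phi_n\quad\text{satisfies}\quad 0\le B_{n-1}\le B_n,\qquad B_n(a)=B_n(b)=0 .
\end{equation}

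\begin{Lemma}\label{lem:energy}
For every nonnegative Borel function $\chi$,
\begin{equation}\label{identity}
\int_I\int_{\tau_{n-1}(p)}^{\tau_n(p)}\chi(\tau)\,d\tau\,dp=\int_I\chi(\tau_n)\,dh_n .
\end{equation}
If $\chi$ is nondecreasing and $1$-Lipschitz, and $D=\chi(\tau_n)-\chi(\tau_{n-1})$, then
\begin{equation}\label{hardy}
\int_ID^2\,dp\le2\int_ID\,dh_n .
\end{equation}
In particular, if $h_n\in H^1(I)$, then $\|\tau_n-\tau_{n-1}\|_2\le2\|h_n'\|_2$.
\end{Lemma}

\begin{proof}
For $p\in(a,b)$, the conditions $\tau_{n-1}(p)\le\tau<\tau_n(p)$ and $P_n(\tau)<p\le P_{n-1}(\tau)$ are equivalent. Call $\mathcal A$ the set of such pairs $(\tau,p)$. By \eqref{gap}, Lebesgue measure on $\mathcal A$ projects on the $\tau$-axis to
\[
m=(P_{n-1}-P_n)\,d\tau=d\big(h_n(P_n)\big).
\]
The image of $m$ by $P_n$ is $dh_n$. Since $m$ does not charge the intervals on which $P_n$ is constant, $\tau_n(P_n(\tau))=\tau$ for $m$-almost every $\tau$. This proves \eqref{identity}.

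Next,
\[
D(p)^2=2\int_{\tau_{n-1}(p)}^{\tau_n(p)}\big(\chi(\tau)-\chi(\tau_{n-1}(p))\big)\chi'(\tau)\,d\tau .
\]
On $\mathcal A$ we have $\tau_{n-1}(p)\ge\tau_{n-1}(P_n(\tau))$. So the integrand is at most $D(P_n(\tau))$, almost everywhere on $\mathcal A$. Integrating in $p$ gives $\int D^2\le2\int D(P_n)\,dm=2\int D\,dh_n$. For the last claim, take $\chi(\tau)=\min(\tau,k)$, apply the Cauchy--Schwarz inequality and let $k\to\infty$.
\end{proof}

By linearity, \eqref{identity} also holds for every $\chi$ that is bounded below. We now take the $h_n$ random, and write
\[
Y_n=\tau_n-n,\qquad\Delta_n=\max_{p\in I}|\phi_n(p)-np| .
\]

\begin{Proposition}\label{prop:width}
Let $h$ be an approximate corrector on $I$, and let the $h_n$ be independent copies of $h_Z$.
\begin{itemize}
\item[(i)] If $\kappa=0$, then $\E\max_{n\le N}\Delta_n\le C(I)\sqrt N\,\|h\|$.
\item[(ii)] If $\kappa>0$, then $\E\|B_N\|_\infty\le C(\|h\|)\,N^{2/3}\kappa^{-1/3}$.
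\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:energy}, $Y_n\in L^2(I)$. Identity \eqref{identity} with $\chi(\tau)=2(\tau-n)$ gives
\begin{align*}
\|Y_n\|_2^2&=\|Y_{n-1}-1\|_2^2+2\int_I(Y_{n-1}-1)h_n'+2\int_I(\tau_n-\tau_{n-1})h_n'\\
&\le\|Y_{n-1}\|_2^2+2\int_IY_{n-1}(h_n'-1)+|I|-2\int_Ih_n'+4\|h_n'\|_2^2 .
\end{align*}
The function $h_n'$ has mean $1$ and is independent of $h_1,\dots,h_{n-1}$. Therefore
\begin{equation}\label{superm}
\|Y_n\|_2^2+4(N-n)\|h\|^2,\qquad0\le n\le N,
\end{equation}
is a nonnegative supermartingale.

(i) Here $Y_0=0$, so $\P[\max_{n\le N}\|Y_n\|_2\ge\lambda]\le4N\|h\|^2/\lambda^2$. It follows that $\E\max_{n\le N}\|Y_n\|_2\le4\sqrt N\|h\|$. Moreover
\[
\phi_n(p)-np=\sum_{k\le n}(h_k(a)-a)+\int_a^pY_n ,
\]
and Doob's inequality bounds the sum.

(ii) Put $S=\sum_{k\le N}(h_k-\mathrm{id})$. Then $Y_0=\kappa(p-a)$ and $Y_N=Y_0+S'-B_N'$. We have $\E[S']=0$, and $\int Y_0B_N'=-\kappa\int B_N$ by \eqref{Bdef}. So \eqref{superm} yields
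\[
\E\|S'-B_N'\|_2^2+2\kappa\,\E\|B_N\|_1\le4N\|h\|^2 .
\]
Since $\E\|S'\|_2^2\le N\|h\|^2$, we get $\E\|B_N\|_1\le CN/\kappa$ and $\E\|B_N'\|_2\le C\sqrt N$. Finally,
\[
\|B_N\|_\infty^{3/2}\le\frac32\int_I B_N^{1/2}|B_N'|\le\frac32\|B_N\|_1^{1/2}\|B_N'\|_2,
\]
and H\"older's inequality concludes the proof.
\end{proof}

\section{Proof of convergence}\label{sec:conv}

Let $h$ be an approximate corrector on $I$ and let $N\in\Z$. We build the front with $h_n=h_{Z_{N-n}}$. Given a viscosity solution $v$ of $\partial_tv=\bar F(\partial_yv)$ with $\partial_yv\in I$, we define, for $i\le N$ and $n=N-i$,
\begin{equation}\label{barrier}
w_i(t)=\inf_{y}\{v(y,t)+X_n(N-y)\}
=\inf_y\max_{p\in I}\big\{v(y,t)+p(i-y)-(\phi_n(p)-np)\big\}.
\end{equation}
By \eqref{cone},
\begin{equation}\label{close}
|w_i(t)-v(i,t)|\le\Delta_{N-i}.
\end{equation}

\begin{Lemma}\label{lem:barrier}
We have $0\le\dot w_i\le V_{\max}$, and $w_i(t)+\delta^+(h)t$ is a supersolution of \eqref{model} for $i<N$.
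\end{Lemma}

\begin{proof}
The first claim is inherited from $v$. For the second, define $w_i^\eta$ by adding $\eta\sqrt{1+y^2}$ to the function minimized in \eqref{barrier}. The infimum is then attained. Let $t>0$ be a point of differentiability of $w_i^\eta$, let $y$ be a minimizer, and put $p=X_n'(N-y)$. The function
\[
(y',t')\mapsto w_i^\eta(t')-X_n(N-y')-\eta\sqrt{1+y'^2}
\]
touches $v$ from below at $(y,t)$ and is differentiable there. Hence $\dot w_i^\eta(t)\ge\bar F(p)-L\eta$. Using the same $y$ in the definition of $w^\eta_{i+1}$, we get from \eqref{front}
\[
w_{i+1}^\eta(t)-w_i^\eta(t)\le X_{n-1}(N-y)-X_n(N-y)=h_{Z_i}(p).
\]
Therefore
\[
V_{Z_i}\big(w^\eta_{i+1}(t)-w^\eta_i(t)\big)\le\bar F(p)+\delta^+(h)\le\dot w_i^\eta(t)+\delta^+(h)+L\eta .
\]
We integrate in time and let $\eta\to0$, so that $w^\eta_i$ decreases to $w_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
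Let $m=\lfloor R'/\ep\rfloor$, and let $N$ be the smallest power of $2$ with $N\ge m$. Take $\kappa=0$ and $v(y,t)=\ep^{-1}u(\ep y,\ep t)$, and put $M(h,N)=\max_{n\le2N}\Delta_n$. By \eqref{close} and Lemma \ref{lem:barrier},
\[
\bar U_i(t)=w_i(t)+\delta^+(h)t+M(h,N)+\cE_0^\ep/\ep
\]
is a supersolution, and $U_i(0)\le\bar U_i(0)$ for $|i|\le m$. Also $U_m(t)-\bar U_m(t)\le V_{\max}t$. If $|\ep i|\le R$ and $\ep s\le T$, then $m-i\ge2Ls$. So Lemma \ref{lem:comp} and \eqref{close} give
\begin{equation}\label{onesided}
\ep U_i(s)-u(\ep i,\ep s)\le\cE_0^\ep+2\ep M(h,N)+T\delta^+(h)+\ep V_{\max}/L .
\end{equation}
We used only that $U$ is a subsolution with speeds at most $V_{\max}$.

For each $k\ge0$, choose $h^k$ with $\delta^+(h^k)+2^{-k/2}\|h^k\|\le2\Theta_I^+(2^{-k})$, and set
\[
\mathcal M^{\ep,+}=\inf_k\big\{2\ep M(h^k,N)+T\delta^+(h^k)\big\}+\ep V_{\max}/L .
\]
Consider the index $k$ with $2^{-k-1}<\ep\le2^{-k}$. Proposition \ref{prop:width}(i), together with the inequalities $\Theta_I^+(2^{-k})\le\sqrt2\,\Theta^+_I(\ep)$ and $\Theta^+_I(\ep)\ge\sqrt{\ep|I|}$, gives $\E[\mathcal M^{\ep,+}]\le C\Theta_I^+(\ep)$.

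For fixed $k$, the same proposition shows that $\sum_j2^{-j}\E[M(h^k,2^j)]<\infty$. Hence $\ep M(h^k,N)\to0$ almost surely. By Theorem \ref{th:rate}, $\inf_k\delta^+(h^k)=0$, so $\mathcal M^{\ep,+}\to0$ almost surely. The reflection provides a variable $\mathcal M^{\ep,-}$ for the opposite inequality, and we take $\mathcal M^\ep=\max(\mathcal M^{\ep,+},\mathcal M^{\ep,-})$.
\end{proof}

\section{Proof of optimality}

\begin{proof}[Proof of Theorem \ref{th:lower}(i)]
Doob's inequality gives $\E[\cE^\ep_0]\le C\sqrt\ep$, so the upper bound follows from Theorem \ref{th:upper}. For the lower bound it suffices to treat $u_0^+$. We will extract an approximate corrector from the solution itself.

Write $\bar F(p)=\gamma p+\gamma_0$ on $I$, and let $N=\lfloor1/\ep\rfloor$. Build the front with $\kappa=0$ and $h_n=g_{Z_{-n}}$, which is not assumed to be in $H^1$. The cars $i\ge0$ drive at the constant speed $\bar F(b)$. By \eqref{corr} and \eqref{front}, for $n\ge0$,
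\[
U_{-n}(t)=X_n(\gamma t)+\gamma_0t,\qquad\text{while}\qquad u(x,t)=X_0(x+\gamma t)+\gamma_0t .
\]
Note that $u$ is invariant under the scaling by $\ep$. Set $K=\max_{n\le N}\E[\Delta_n]$.

\smallskip
\emph{Step 1: $c\sqrt N\le K\le3\E[\cE^\ep]/\ep$.}
Since $\phi_n$ is convex and $\max_p(np-\phi_n(p))=X_n(n)$, we have
\[
\Delta_n\le|X_n(n)|+|\phi_n(a)-na|+|\phi_n(b)-nb| .
\]
The first term is $|U_{-n}(n/\gamma)-u(-n,n/\gamma)|$. The second is $|U_{-n}(0)-u(-n,0)|$. The third has the same law as $|U_n(0)-u(n,0)|$. This gives the upper bound on $K$.

If $g_Z(p)$ is not deterministic for some $p\in I$, the lower bound follows from the classical central limit theorem, because $\Delta_N\ge\sum_{k\le N}(p-h_k(p))$ by \eqref{Bdef}. Otherwise $h_n=\mathrm{id}$ almost surely, and $P_n+P_n'=P_{n-1}$. Then $(P_n-a)/(b-a)$ is the distribution function of a sum $\Gamma_n$ of $n$ independent standard exponential variables. Thus $\Delta_N\ge X_N(N)=(b-a)\E(N-\Gamma_N)_+\ge c\sqrt N$.

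It remains to prove that $\Theta_J^+(\ep)\le CK/N$. As $\Theta_J^+(\ep)$ is bounded for $\ep\le1$, we may assume that $K/N$ is smaller than any fixed constant.

\smallskip
\emph{Step 2: a truncated energy estimate.}
Fix a compact interval $J'\subset(a,b)$ containing $J$ in its interior. For $1\le n\le N$, the event $\mathcal G_n=\{\Delta_{n-1}\le2K\}$ has probability at least $1/2$ and is independent of $Z_{-n}$. Since $h_n(a)\le\phi_n-\phi_{n-1}\le h_n(b)$, we have $\Delta_n\le CK$ on $\mathcal G_n$. By convexity, there is a constant $\Lambda=CK$ such that, on $\mathcal G_n$,
\[
|Y_n|\le\Lambda\quad\text{and}\quad|Y_{n-1}-1|\le\Lambda\qquad\text{on }J' .
\]
Let $\chi(y)=\max(-\Lambda,\min(y,\Lambda))$, $\Psi(y)=\int_0^y\chi$ and $D_n=\chi(Y_n)-\chi(Y_{n-1}-1)$. Then $D_n=\tau_n-\tau_{n-1}$ on $J'$ when $\mathcal G_n$ occurs. Lemma \ref{lem:energy}, applied to $\chi(\cdot-n)$, gives
\[
\int_I\Psi(Y_n)\,dp\ \ge\ \int_I\Psi(Y_{n-1}-1)\,dp+\int_I\chi(Y_{n-1}-1)\,dh_n+\frac12\int_ID_n^2\,dp .
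\]
The random measure $dh_n$ has mean $dp$ and is independent of $Y_{n-1}$. Also $\Psi(y-1)+\chi(y-1)\ge\Psi(y)-\frac12$. Taking expectations and summing over $n$, we obtain
\begin{equation}\label{sumD}
\sum_{n=1}^N\E\int_ID_n^2\le N|I|+2\Lambda\,\E\int_I|Y_N|\le CK^2 .
\end{equation}
The last inequality uses Step 1 and the bound $\int_I|Y_N|\le4\Delta_N$, which holds because $Y_N$ is the derivative of a convex function bounded by $\Delta_N$.

\smallskip
\emph{Step 3: averaging the increments.}
For $p\in J'$, define
\[
f_z(p)=\frac1N\sum_{n=1}^N\E\big[\phi_n(p)-\phi_{n-1}(p)\ \big|\ \mathcal G_n,\ Z_{-n}=z\big].
\]
These functions are uniformly bounded and nondecreasing, and $f_z\le g_z$ by \eqref{Bdef}. Jensen's inequality and \eqref{sumD} give $\E\int_{J'}(f_Z')^2\le CK^2/N$. Moreover $h_n-(\phi_n-\phi_{n-1})=B_n-B_{n-1}\ge0$ and $\E[B_N(p)]=Np-\E[\phi_N(p)]\le K$. Therefore
\[
0\le p-\E[f_Z(p)]\le\frac2N\sum_{n=1}^N\E[B_n(p)-B_{n-1}(p)]\le\frac{2K}N=:\delta .
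\]

\smallskip
\emph{Step 4: restoring the mean.}
Let $\bar f_z(p)=\frac1{2\delta}\int_{p-2\delta}^pf_z$ and $m(p)=\E[\bar f_Z(p)]$. By Step 3, $p-2\delta\le m(p)\le p$ and $\frac12\le m'\le\frac32$. Since $\delta$ is small, $h_z=\bar f_z\circ m^{-1}$ is well defined on $J$. This family is bounded and nondecreasing, it has mean $p$, and
\[
h_z(p)\le g_z(p+2\delta),\qquad\int_J(h_z')^2\le2\int_{J'}(f_z')^2 .
\]
Thus $\delta^+(h)\le2L\delta$ and, by Step 1, $\|h\|^2\le CK^2/N$. It follows that $\Theta_J^+(\ep)\le CK/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}(ii)]
Let $\mu:[0,1]\to[0,1]$ be continuous, concave and nondecreasing, with $\mu(0)=0$ and $\mu(1)=1$. Set
\[
\Sigma(s)=\lfloor s\rfloor+\mu(s-\lfloor s\rfloor),\qquad g(s)=\tfrac12(s+\Sigma(s))-c_0,
\]
where $c_0$ is such that the periodic function $g(s)-s$ has mean zero. Then $|g(s)-s|\le1/2$ and $g^{-1}$ is $2$-Lipschitz. Let $Z$ be uniform on $\cZ=\R/\Z$. Let $F(p)=(p-1)_+$ for $p\le8$ and $F(p)=8-e^{8-p}$ for $p\ge8$. We define
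\[
V_z(p)=F\big(g^{-1}(p+z)-z\big).
\]
This model satisfies $(H_1)$--$(H_5)$, with $\bar F=F$ and $g_z(p)=g(p+z)-z$ for $p\ge1$. Take $I=[2,7]$ and $J=[3,6]$, and put $w=\ep^{1/3}\le1/2$.

\smallskip
\emph{Lower bound.}
Let $h$ be an approximate corrector on $J$ with $\delta=\delta^+(h)\le1$. Then $r_z(p)=g_z(p+\delta)-h_z(p)$ is nonnegative and has mean $\delta$. Choose $p_z\in[4,5)$ with $p_z+\delta+z\in\Z$. For $s\in[p_z-w,p_z]$,
\[
\tfrac12\mu(w)\le g_z(s+2w+\delta)-g_z(s+\delta)\le\sqrt{2w}\,\|h_z'\|_2+r_z(s+2w).
\]
Integrating in $s$ and $z$ gives $\frac12w\mu(w)\le\sqrt{2\ep}\,\|h\|+3\delta$. So $\Theta_J^+(\ep)\ge c\,\ep^{1/3}\mu(\ep^{1/3})$.

By Lemma \ref{lem:comp}, replacing the initial condition of part (i) by the exact one changes $\E[\cE^\ep]$ by $O(\sqrt\ep)$. Hence, for the exact initial condition,
\[
\E[\cE^\ep]\ge c\,\ep^{1/3}\mu(\ep^{1/3})-C\sqrt\ep .
\]
Given $\eta$, we can choose $\mu$ so that $\mu(s)/(\eta(s^3)+\sqrt s)\to\infty$ as $s\to0$. This proves the second claim.

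\smallskip
\emph{Upper bound for $\mu(s)=s^\alpha$, with $\alpha=3\beta-1\in(0,1/2)$.}
Let $\Sigma^-$ be obtained from $\Sigma$ by taking the chord on each interval $[k,k+w]$, $k\in\Z$. Let $\Sigma^+$ be the continuous function that equals $\Sigma(k+w)$ on $[k,k+w]$, is affine on $[k-w,k]$, and equals $\Sigma$ elsewhere. On $[k-w,k]$ the slope of $\Sigma$ is at most $1$ and that of $\Sigma^+$ is at least $1$. Thus $\Sigma^-\le\Sigma\le\Sigma^+$, and
\[
\int_0^1|\Sigma^\pm-\Sigma|\le Cw^{1+\alpha},\qquad\int_0^1|(\Sigma^\pm)'|^2\le Cw^{2\alpha-1}.
\]
Define $g_z^\pm$ like $g_z$, with $\Sigma^\pm$ in place of $\Sigma$ and the same $c_0$. Then $\E[g_Z^\pm(p)]=p\pm m^\pm$ with $0\le m^\pm\le Cw^{1+\alpha}$. So $h^\pm_z(p)=g^\pm_z(p\mp m^\pm)$ are approximate correctors on $I$, and $\delta^\mp(h^\pm)\le m^\pm$. Therefore
\[
\Theta_I(\ep)\le C\big(w^{1+\alpha}+\sqrt\ep\,w^{\alpha-1/2}\big)\le C\ep^\beta .
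\]
With Theorem \ref{th:upper} and the lower bound above, this proves the first claim.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:clt}

Cases (a), (b) and (c) enter only through the following property of the macroscopic model.

\begin{Lemma}\label{lem:foot}
Under the assumptions of Theorem \ref{th:clt}, $p_0=u_0'(y_0)$. Moreover, if $f$ is bounded, Lipschitz and vanishes near $y_0$, then $S_t(u_0+\lambda f)=S_tu_0+o(\lambda)$ as $\lambda\to0^+$, uniformly near $x$.
\end{Lemma}

\begin{proof}
(a) The slopes of $u_0+\lambda f$ lie within $C\lambda$ of $p_0$. There, $\bar F$ differs from its tangent by $o(\lambda)$. So
\[
S_t(u_0+\lambda f)=S_tu_0+\lambda f\big(\cdot+t\bar F'(p_0)\big)+o(\lambda).
\]

(b) Replace $\bar F$ outside $I$ by its tangents at $a$ and $b$. The Hopf--Lax formula \cite{BE} reads
\[
S_tu_0(x)=\min_{\xi\in\bar F'(I)}\{u_0(x+t\xi)+t\ell(\xi)\},\qquad\ell(\xi)=\sup_p\{\bar F(p)-p\xi\}.
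\]
A minimizer $\xi$ satisfies $\xi=\bar F'(u_0'(x+t\xi))$. It also satisfies $u_0'(x+t\xi)=p_0$, because $u(\cdot,t)$ is differentiable at $x$. So the minimizer is unique and $x+t\xi=y_0$. By compactness, for small $\lambda$ and for points near $x$, the minimizers for $u_0+\lambda f$ and for $u_0$ only involve points where $f$ vanishes. The two solutions then coincide.

(c) Near the segment, $\partial_xu$ is constant along straight characteristics. The foot of the characteristic through $(x',s)$ is $\xi(x',s)=x'+s\bar F'(\partial_xu(x',s))$. This function is $C^1$, equals $y_0$ on the segment and solves $\partial_s\xi=\bar F'(\partial_xu)\partial_x\xi$. Differentiating $x'=\xi-s\bar F'(u_0'(\xi))$ shows that $\partial_x\xi\ne0$. Hence $\xi$ stays away from $y_0$ on the lateral sides of a thin tube around the segment.

Choose a smooth $\zeta\ge|f|$, vanishing near $y_0$, such that $\zeta(\xi)\ge\|f\|_\infty$ on these sides. For $C$ large, $u\pm(\lambda\zeta(\xi)+C\lambda^2s)$ are a supersolution and a subsolution in the tube. They enclose $S_s(u_0+\lambda f)$ on its bottom and sides, hence inside. Near $(x,t)$ they differ from $u$ by $C\lambda^2s$.
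\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
By reflection, it suffices to bound $U$ from above. Take $T=t$, $R>|x|+|y_0|+1$ and $N=\lfloor R'/\ep\rfloor$. We use the front of Section \ref{sec:conv} with $h=g$, whose defects vanish, and with $\kappa=A/\sqrt\ep$. For $|x'|\le\ep N$, set
\[
W(x',p)=-\sqrt\ep\sum_{j=\lfloor x'/\ep\rfloor}^{N-1}(g_{Z_j}(p)-p),\qquad Q(x',p)=W(x',p)-\frac A2(p-a)^2 .
\]
We must show that $\ep U_{\lfloor x/\ep\rfloor}(t/\ep)\le u(x,t)+\sqrt\ep\,\big(W(x,p_0)-W(y_0,p_0)+o(1)\big)$ in probability.

Fix $\eta>0$. We choose constants $H$, $A$ and $r$, in this order, so that for small $\ep$ the following hold together with probability at least $1-\eta$.
\begin{enumerate}
\item For all $x'$, the sup norm and the $\frac12$-H\"older seminorm of $W(x',\cdot)$ are at most $H$. This uses \eqref{H1cond} and Doob's inequality in $H^1(I)$.
\item We have $\sqrt\ep\,\|B_{2N}\|_\infty\le\eta$, by Proposition \ref{prop:width}(ii). We also take $A$ so large that $H\sqrt s-As^2/2\le\eta$ for all $s\ge0$.
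\item $Q(x',p)\ge Q(y_0,p_0)-\eta$ whenever $|x'-y_0|\le2r$ and $p\in u_0'([y_0-2r,y_0+2r])$. This uses Kolmogorov's maximal inequality for $W(\cdot,p_0)$, property 1 and the continuity of $u_0'$.
\end{enumerate}
On this event, $|Q|\le H':=H+A|I|^2/2$. Let $f\ge0$ be a Lipschitz function that vanishes near $y_0$ and equals $2H'$ outside $(y_0-r,y_0+r)$. Let $v^\ep(\cdot,s)=S_s(u_0+\sqrt\ep f)$; its slopes are in $I$ for small $\ep$. Define $w_i$ by \eqref{barrier}, with $v(y,s)=\ep^{-1}v^\ep(\ep y,\ep s)$. By \eqref{Bdef},
\begin{equation}\label{wclt}
\ep w_i(s/\ep)=\inf_y\max_{p\in I}\big\{v^\ep(y,s)+p(\ep i-y)+\sqrt\ep\,Q(\ep i,p)+\ep B_{N-i}(p)\big\}.
\end{equation}

\emph{At time $0$.} We claim that, for $|i|\le N$ and $\ep$ small,
\begin{equation}\label{time0}
\ep w_i(0)\ge u_0(\ep i)+\sqrt\ep\,\big(Q(y_0,p_0)-\eta\big).
\end{equation}
Fix $y$ in \eqref{wclt}. If $|\ep i-y|\ge r$, one of $p=a$ and $p=b$ gives $u_0(y)+p(\ep i-y)\ge u_0(\ep i)+cr$, which is enough. Otherwise, the mean value theorem gives a value $p$ of $u_0'$, taken between $y$ and $\ep i$, with $u_0(y)+p(\ep i-y)=u_0(\ep i)$. Then $f(y)+Q(\ep i,p)\ge Q(y_0,p_0)-\eta$. Indeed, this follows from the choice of $f$ if $|y-y_0|\ge r$, and from property 3 if $|y-y_0|<r$. This proves \eqref{time0}.

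\emph{At time $t$.} Take $i=\lfloor x/\ep\rfloor$ and $y=\ep i-\sqrt\ep A(p_0-a)$ in \eqref{wclt}. By Lemma \ref{lem:foot},
\[
v^\ep(y,t)=u(x,t)-\sqrt\ep\,Ap_0(p_0-a)+o(\sqrt\ep).
\]
By properties 1 and 2, for every $p\in I$,
\[
A(p_0-a)(p-p_0)+Q(x,p)=Q(x,p_0)+W(x,p)-W(x,p_0)-\tfrac A2(p-p_0)^2\le Q(x,p_0)+\eta .
\]
Since $B_{N-i}\le B_{2N}$, we obtain
\begin{equation}\label{timet}
\ep w_i(t/\ep)\le u(x,t)+\sqrt\ep\,\big(Q(x,p_0)+2\eta+o(1)\big).
\end{equation}

By Lemmas \ref{lem:barrier} and \ref{lem:comp}, inequalities \eqref{time0} and \eqref{timet} give
\[
\ep U_{\lfloor x/\ep\rfloor}(t/\ep)\le u(x,t)+\sqrt\ep\,\big(Q(x,p_0)-Q(y_0,p_0)+3\eta+o(1)\big).
\]
As $Q(x,p_0)-Q(y_0,p_0)=W(x,p_0)-W(y_0,p_0)$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the platoon estimate}

\begin{proof}[Proof of Theorem \ref{th:platoon}]
Let $\tilde V_z=\min(V_z,\uV)$. Since $U$ is a supersolution of the model with velocities $\tilde V_z$, the reflected form of \eqref{onesided} bounds the expected supremum of $u(\ep i,\ep s)-\ep U_i(s)$ by $C\tilde\Theta_I(\ep)$.

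For the other side, fix $\delta>0$ and call car $j$ slow if $V^{Z_j}_{\max}\le\uV+\delta$. Let $j(i)$ be the first slow index $j\ge i$. Let $\hat U$ solve \eqref{model} with $\hat U_i(0)=U_{j(i)}(0)\ge U_i(0)$, so that $\hat U\ge U$. In this configuration, every car is slow or has gap zero. So $\hat U(0)+(\uV+\delta)t$ is a supersolution. Applying the comparison principle twice gives
\[
\hat U(s+t)\le\hat U(s)+(\uV+\delta)t\qquad\text{for all }s,t\ge0 .
\]
The speeds of $\hat U$ thus never exceed $\uV+\delta$, and $\hat U-\delta t$ is a subsolution for $\tilde V$. Its initial error is at most $\ep b\max_{|\ep i|\le R'}(j(i)-i)$. This is $\ep b$ times a maximum of $O(1/\ep)$ geometric variables, so its mean is at most $C\ep|\log\ep|/\pi(\delta)$. Estimate \eqref{onesided} now gives the first assertion.

For Newell's law, $\uV=1$, $\pi(\delta)=\delta^\nu$ for $\delta\le1$, and $G_z(\theta)=1+\log\frac z{z-\theta}$. Hence $p_c=\E[G_Z(1)]<\infty$. Extending $g_z$ by $G_z(1)+p-p_c$ for $p\ge p_c$ gives correctors for $\tilde V$ with zero defects. Since $\bar G'\ge1/2$ and $\nu>1$,
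\[
\E\int_1^{p_c}(g_Z')^2\,dp=\int_0^1\frac{\E[(Z-\theta)^{-2}]}{\bar G'(\theta)}\,d\theta\le2\,\E\Big[\frac1{Z-1}\Big]<\infty .
\]
So $\tilde\Theta_I(\ep)=O(\sqrt\ep)$, and the choice $\delta^{1+\nu}=\ep|\log\ep|$ gives the stated upper bound.

For the lower bound, let $u_0(x)=px$ with $p>p_c+1$, so that $u(x,t)=px+t$. Set
\[
\delta=(c\ep|\log\ep|)^{1/(1+\nu)},\qquad m=\Big\lfloor\frac{\delta}{2p\ep}\Big\rfloor,\qquad\theta=1+\frac\delta2,\qquad 0<c<\frac p{1+\nu}.
\]
For small $\ep$, the interval $[0,1/\ep)$ contains at least $p/\delta$ disjoint blocks of $m$ indices. Each block is free of slow cars with probability $(1-\delta^\nu)^m\ge\ep^{c/p}$. So, with probability tending to one, there is a first such block $\{j-m,\dots,j-1\}$, with $j\le1/\ep$. For $j-m\le i\le j$, put
\[
\underline U_i(t)=pj-\frac{\cE^\ep}\ep-\frac\delta{2\ep}-\sum_{k=i}^{j-1}G_{Z_k}(\theta)+\theta t .
\]
This family solves \eqref{model} for $i<j$. Also $\underline U_i(0)\le pi$, and $\underline U_j\le U_j$ on $[0,1/\ep]$. Lemma \ref{lem:comp} gives
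\[
\underline U_{j-m}(1/\ep)\le U_{j-m}(1/\ep)\le p(j-m)+1/\ep+\cE^\ep/\ep,
\]
that is,
\[
2\cE^\ep/\ep\ge pm-\sum_{k=j-m}^{j-1}G_{Z_k}(\theta).
\]
For $z>1+\delta$ we have $G_z(\theta)\le G_z(1)+\log2$, and $G_z(1)$ is decreasing in $z$. Conditionally on the set of slow cars, each term of the sum therefore has mean at most $p_c+\log2$. It follows that $\E[\cE^\ep]\ge c'\ep m\ge c''\delta$ for small $\ep$.
\end{proof}

\end{document}
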